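\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tB}{\widetilde{\Box}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1:}\ }

\begin{document}

\title{Small data blow-up for energy-conserving quadratic systems
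of wave equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We construct a system $\Box u=F(\pa_t u)$ in two space dimensions, with a
homogeneous quadratic polynomial $F$, which conserves the free energy and
nevertheless has finite time blow-up for arbitrarily small, smooth and compactly
supported data. Thus the quadratic null condition in two dimensions cannot be
relaxed to a condition of Agemi type, nor to boundedness of the solutions of the
reduced system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and the result}\label{sec_intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our subject is the lifespan of the $\R^N$-valued solution $u$ of
\begin{align}
&\Box u=F(\pa u), && (t,x)\in(0,\infty)\times\R^2,\label{Equ}\\
&u(0,x)=\eps f(x),\ \pa_tu(0,x)=\eps g(x), && x\in\R^2.\label{Data}
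\end{align}
Here $\Box=\pa_t^2-\Delta$, $f,g\in C_0^\infty(\R^2;\R^N)$, $\eps>0$, and $F$ is
smooth and vanishes to second order at the origin. We write $T^*(f,g)$ for the
lifespan of the smooth solution with the Cauchy data $(f,g)$. One says that
{\em small data global existence} holds if, for each $(f,g)$, we have
$T^*(\eps f,\eps g)=\infty$ for all sufficiently small $\eps$.

We begin with the structural conditions which are known to imply this property.
Let $F_{\rm q}$ and $F_{\rm c}$ be the quadratic and cubic parts of $F$. For
$\omega\in\Sph^1$ and $Y\in\R^N$, denote by $F_{\rm q}^{\rm red}(\omega,Y)$ and
$F_{\rm c}^{\rm red}(\omega,Y)$ their values at $\pa u=(-Y,\omega_1Y,\omega_2Y)$.
The quadratic and cubic null conditions require $F_{\rm q}^{\rm red}\equiv0$ and
$F_{\rm c}^{\rm red}\equiv0$, respectively. They are the two-dimensional
counterparts of the condition of Klainerman~\cite{Kla} and
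Christodoulou~\cite{Chr}, and together they give small data global existence
(\cite{Go}, \cite{Ali}, \cite{KMatsS}). The cubic null condition can be weakened
a great deal. Hoshiga~\cite{Hos} and Kubo~\cite{Kub} replaced it by Agemi's sign
condition when $N=1$. For systems, Katayama, Matsumura and
Sunagawa~\cite{KMatsS} replaced it by
\begin{equation}\label{Ag}
Y\cdot A(\omega)F_{\rm c}^{\rm red}(\omega,Y)\ge0,\qquad
(\omega,Y)\in\Sph^1\times\R^N,
\end{equation}
where $A(\omega)$ is a positive definite symmetric matrix, continuous in
$\omega$. Nishii, Sunagawa and Terashita~\cite{NST} proved that, for $N=1$, the
energy even decays under \eqref{Ag} as soon as the cubic null condition fails.
Yu~\cite{Yu} has recently gone beyond the cubic null condition for a quasilinear
equation. All these results retain the quadratic null condition.

In three dimensions the quadratic null condition itself can be relaxed. Katayama,
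Matoba and Sunagawa~\cite{KMatoS} proved small data global existence under
\begin{equation}\label{H}
Y\cdot A(\omega)F_{\rm q}^{\rm red}(\omega,Y)=0 .
\end{equation}
This is exactly the Agemi-type inequality for $F_{\rm q}$, because the left-hand
side is odd in $Y$. Keir~\cite{Keir} obtained global existence when the reduced
system has bounded solutions which are stable under rapidly decaying
perturbations. These theorems support the expectation that the weak null
condition of Lindblad and Rodnianski~\cite{LR} governs the small data problem for
derivative nonlinearities. (For nonlinearities containing $u$ itself there are
counterexamples, due to Kadar~\cite{Kad}.)

The most favorable instance of \eqref{H} is
\begin{equation}\tag{{\bf E}}
F=F(\pa_tu)\ \text{is a homogeneous quadratic polynomial and}\ Y\cdot F(Y)\equiv0 .
\end{equation}
Under ({\bf E}) the energy $\frac12\int|\pa u(t,x)|^2dx$ is conserved. In two
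dimensions this energy is also invariant under the scaling of the equation.
Moreover $|V|$ is constant along every solution of the reduced system
$\pa_tV=-F(V)/(2\sqrt t)$. So the following question presents itself:
{\em Can the quadratic null condition in two space dimensions be replaced by
\eqref{H}, or at least by $({\bf E})$?} As far as we know, this has been open. We
show that the answer is negative.

\begin{thm}\label{Thm_main}
There exist a positive integer $N$ and a map $F:\R^N\to\R^N$ satisfying
$({\bf E})$ for which the system $\Box u=F(\pa_tu)$ in two space dimensions has
the following properties.
\begin{itemize}
\item[{\rm(i)}] For each $R>0$ there are smooth data $(f_n,g_n)$, supported in
$\{|x|<R\}$ and tending to $0$ uniformly with all derivatives, such that
$T^*(f_n,g_n)<\infty$.
\item[{\rm(ii)}] For each sequence $\{\eps_n\}$ of positive numbers there are
$f,g\in C_0^\infty$ such that $T^*(\eps_nf,\eps_ng)<\infty$ for all $n$. In
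particular, small data global existence fails.
\item[{\rm(iii)}] The data with finite lifespan are dense in
$C_0^\infty\times C_0^\infty$.
\end{itemize}
\end{thm}

\begin{rmk}
Consider $\Box u=F(\pa_tu)$ in $n\ge2$ space dimensions, where $F$ is a
homogeneous polynomial of degree $d\ge2$ with $Y\cdot F(Y)\equiv0$. Small data
global existence holds for $(n,d)=(3,2)$ by \cite{KMatoS}, for $(n,d)=(2,3)$ by
\cite{KMatsS}, and for $(n-1)(d-1)>2$ without any structure (see \cite{Hor}).
Theorem~\ref{Thm_main} settles the only remaining case. In particular, the very
same $F$ gives global small solutions in three dimensions.
\end{rmk}

\begin{rmk}
The closest blow-up result for systems with a coercive conserved energy is due to
Tao~\cite{Tao1}. It concerns large solutions of the energy supercritical system
$\Box u=-\nabla W(u)$ in three dimensions, with a smooth potential $W$ fitted to
the solution. We follow his plan of choosing first the conserved current, then a
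discretely self-similar solution by an isometric embedding, and last the
nonlinearity. Here, however, the problem is energy critical, the nonlinearity has
to be a quadratic polynomial, and the singularity has to be reached from small
data.
\end{rmk}

\begin{rmk}
Several other ideas are borrowed. Lorentz boosts were used to concentrate waves
in Lindblad's counterexamples to local existence~\cite{Lind}. Conservative
quadratic ordinary differential equations were shown to be very flexible by
Tao~\cite{Tao2} and Torres de Lizaur~\cite{TdL}. Stability of self-similar
solutions up to finitely many directions is a standard device; see, e.g.,
\cite{MRRS}. Exponential amplification of tiny high frequency seeds is familiar
from fluid dynamics; see \cite{Gre} and the recent work \cite{ABC}.
\end{rmk}

Our unknown has three parts. The first is a small free wave, up to a small
correction. It amplifies the second part along a light ray by a factor
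$\exp(c\sqrt t)$. The second part steers the third onto a singular solution which
is invariant under a dilation composed with a Lorentz boost.

The article is organized as follows. The singular solution is described in
Section~\ref{sec_ss}. Section~\ref{sec_key} contains the lemmas on its stability
and on the steering. Theorem~\ref{Thm_main} is proved in
Section~\ref{sec_proof}, and the nature of the blow-up is discussed in
Section~\ref{sec_rem}. The construction of the singular solution, which is
algebraic, occupies Section~\ref{sec_alg}. We use freely the energy inequality,
uniqueness and persistence of regularity in backward cones (see Chapter~6 of
\cite{Hor}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A self-similar solution under ({\bf E})}\label{sec_ss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\xi=(p,q,y)\in\R^3$ we put $\tB=\pa_p\pa_q-\pa_y^2$. This is the wave
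operator with the time variable $s=p+q$ and the space variables $(p-q,y)$. We
also put
\[
\rho=(p^{12}+y^6+q^4)^{1/12},\qquad \lambda=e^{-2\pi},\qquad
\Phi(p,q,y)=(\lambda p,\lambda^3q,\lambda^2y).
\]
The map $\Phi$ is a dilation composed with a Lorentz boost, and
$\rho\circ\Phi=\lambda\rho$. In a strongly boosted frame $\pa_t$ is almost
parallel to $\pa_q$, which explains the form of the equation below.

\begin{lem}\label{lem_ss}
There exist a positive integer $N_0$, a symmetric bilinear map
$B:\R^{N_0}\times\R^{N_0}\to\R^{N_0}$ with $Y\cdot B(Y,Y)\equiv0$, and
$\Psi\in C^\infty(\R^3\setminus\{0\};\R^{N_0})$ such that
\[
\tB\Psi=B(\pa_q\Psi,\pa_q\Psi),\qquad \Psi\circ\Phi=\lambda^2\Psi,\qquad
\inf\rho|\pa_q\Psi|>0 .
\]
\end{lem}

The proof is independent of the rest of the argument, and we defer it to
Section~\ref{sec_alg}. From now on $B$ and $\Psi$ are fixed, and $B(Y)$ means
$B(Y,Y)$.

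%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Key lemmas}\label{sec_key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in the backward light cone without its vertex,
\[
K=\{p\le0,\ q\le0,\ y^2\le4pq\}\setminus\{0\}.
\]
Let $K_0=K\cap\{s\ge-1\}$ and $\Sigma=K\cap\{s=-1\}$. Let $D_0$ be the closed part
of $K$ between the spacelike discs $\Sigma$ and $\Phi(\Sigma)$. We cover $K$ by
\[
D_j=\Phi^j(D_0)\quad(j\ge0),\qquad D_j=K\cap\{j-1\le s\le j\}\quad(j<0),
\]
and set
\[
|h|_{j,k}=\|h\circ\Phi^j\|_{H^k(D_0)}\quad(j\ge0),\qquad
|h|_{j,k}=\|h\|_{H^k(D_j)}\quad(j<0).
\]
For $k\ge2$ we have $|hh'|_{j,k}\le C|h|_{j,k}|h'|_{j,k}$ uniformly in $j$. The
space of Cauchy data on $\Sigma$ is $\cH=H^{k+1}(\Sigma)\times H^k(\Sigma)$.

\begin{lem}\label{lem_dich}
Let $M$ be a smooth matrix-valued function on $K$ with
$M\circ\Phi=\lambda^{-1}M$, and let $k\ge5$ be sufficiently large. For all but
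finitely many $\gamma\in(0,1)$ there is a finite-dimensional space
$\cU\subset H^{k+1}_{\rm loc}(K_0)$ of solutions to $\tB u=M\pa_qu$ with the
following property. The solution of
\[
\tB u=M\pa_qu+h\quad\text{in }K_0
\]
with Cauchy data $U\in\cH$ splits as $u=u^\sharp+u^\flat$, where
$u^\sharp\in\cU$ depends linearly on $(U,h)$ and
\[
\|u^\sharp\|_{\cU}+\sup_{j\ge0}\lambda^{-(2+\gamma)j}|u^\flat|_{j,k+1}
\le C\Bigl(\|U\|_{\cH}+\sup_{j\ge0}\lambda^{(2-\gamma)j}|h|_{j,k}\Bigr),
\]
whenever the right-hand side is finite. If $M=0$, the components of $u^\sharp$
are linear combinations of $1$, $p$, $p^2$ and $y$.
\end{lem}

\begin{proof}
Suppose first that $h=0$. Then $u\circ\Phi$ solves the same equation as $u$. Let
$\cL U$ be its Cauchy data on $\Sigma$. The operator $\cL$ is bounded on $\cH$
and on $\cH_-=H^k(\Sigma)\times H^{k-1}(\Sigma)$. Put
\[
[U]^2=\sum_{|\alpha|=k}\|\pa\pa^\alpha u\|_{L^2(\Sigma)}^2,
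\]
where $\pa=(\pa_p,\pa_q,\pa_y)$. Then $\|U\|=[U]+\|U\|_{\cH_-}$ is an equivalent
norm on $\cH$. For $|\alpha|=k$ we have $(\tB-M\pa_q)\pa^\alpha u=h_\alpha$ with
$\|h_\alpha\|_{L^2(D_0)}\le C_k\|U\|_{\cH_-}$. The energy inequality gives
\[
\|\pa\pa^\alpha u\|_{L^2(\Phi(\Sigma))}
\le C\bigl(\|\pa\pa^\alpha u\|_{L^2(\Sigma)}+\|h_\alpha\|_{L^2(D_0)}\bigr)
\]
with $C$ independent of $k$. Each derivative of $u\circ\Phi$ produces a factor
not larger than $\lambda$. Hence
\[
\|\cL U\|\le C_1\lambda^k\|U\|+C_k'\|U\|_{\cH_-}
\]
with $C_1$ independent of $k$. By iteration,
$\|\cL^nU\|\le(C_1\lambda^k)^n\|U\|+C_{k,n}\|U\|_{\cH_-}$. Since
$\cH\subset\cH_-$ is compact, Hennion's theorem~\cite{Hen} shows that the
essential spectral radius of $\cL$ is at most $C_1\lambda^k$.

Take $k$ so large that $C_1\lambda^k<\lambda^3$. The spectrum of $\cL$ in
$\{|z|\ge\lambda^3\}$ then consists of finitely many eigenvalues of finite
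algebraic multiplicity. We exclude those $\gamma$ for which
$\theta=\lambda^{2+\gamma}$ is the modulus of an eigenvalue. Let $\Pi$ be the
spectral projection for $\{|z|>\theta\}$, and let $\cU$ consist of the solutions
with data in $\Pi\cH$. There are $\theta_1<\theta<\theta_2$ such that
$\|\cL^j(1-\Pi)\|\le C\theta_1^j$ and $\|\cL^{-j}\Pi\|\le C\theta_2^{-j}$ for
$j\ge0$.

For general $h$, the function $u\circ\Phi^j$ solves the equation with the source
$\lambda^{4j}h\circ\Phi^j$. Its data $U_j$ therefore satisfy
$U_{j+1}=\cL U_j+P_j$ with $\|P_j\|\le C\lambda^{4j}|h|_{j,k}=O(\theta^j)$. Let
$u^\sharp$ be the element of $\cU$ with the data
$U^\sharp=\Pi U+\sum_{i\ge0}\cL^{-i-1}\Pi P_i$. Then
\[
U_j-\cL^jU^\sharp=\cL^j(1-\Pi)U+\sum_{i<j}\cL^{j-1-i}(1-\Pi)P_i
-\sum_{i\ge j}\cL^{j-1-i}\Pi P_i=O(\theta^j).
\]
The energy inequality in $D_0$ now yields the stated estimate.

Finally let $M=0$. It suffices to consider scalar functions. The solutions $1$,
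$p$, $p^2$, $y$ give eigenvectors of $\cL$ with the eigenvalues $1$, $\lambda$,
$\lambda^2$, $\lambda^2$, so they lie in $\cU$. Every $u\in\cU$ is of class $C^4$
up to the vertex. By Taylor's formula we can subtract a combination of these four
functions so that $u\circ\Phi^j=O(\lambda^{3j})$ in $C^1(D_0)$. Since
$\dim\cU<\infty$ and $\lambda^3<\theta$, this forces $u=0$.
\end{proof}

We fix $k$ and $\gamma$ for which Lemma~\ref{lem_dich} applies both to
$M=2B(\pa_q\Psi,\cdot)$ and to $M=0$. We use the Banach spaces of functions
$h\in H^k_{\rm loc}(K)$ which vanish for $q\le-3$ and have finite norm
\[
\sup_{j\ge0}\lambda^{-\alpha j}|h|_{j,k}+\sup_{j<0}m_j^{-1}|h|_{j,k},
\]
with the following names and parameters:
\[
\begin{array}{c|cccc}
 & \cX & \cX_n & \cY & \cY'\\ \hline
\alpha & \gamma-1 & \gamma-1 & \gamma-2 & \gamma-2\\
m_j & e^j & |j|^n & e^j & |j|^{-3}
\end{array}
\]
Take a smooth function $\chi(s)$ which is $0$ for $s\le-2$ and $1$ for $s\ge-1$,
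and put
\begin{equation}\label{V}
V=\pa_q(\chi\Psi),\qquad \phi_0=\tB(\chi\Psi)-B(V).
\end{equation}
Then $\phi_0$ is supported in $\{-2\le s\le-1\}$. Note that
$|V|_{j,k}\le C\lambda^{-j}$ for $j\ge0$, and that $\pa_p(\chi\Psi)\in\cX$. Note
also that $|p-s|\le3$ on $K\cap\{q\ge-3\}$. For each $n\ge0$ we thus have the
continuous inclusions
\begin{equation}\label{prod}
\cX\cdot\cX\subset\cY,\quad V\cdot\cX_n\subset\cY\subset\cY',\quad
\cX\cdot\cX_n\subset\cY',\quad e^{2p}\cX_n\cdot\cX_n\subset\cY .
\end{equation}

Below, $\tB^{-1}h$ denotes the retarded solution of $\tB u=h$. Retarded solutions
preserve the properties of being supported in $\{q\ge q_0\}$ and in
$\{p\ge p_0\}$.

\begin{lem}\label{lem_inv}
{\rm(a)} The operators $\tB^{-1}$, $\pa_p\tB^{-1}$ and $\pa_q\tB^{-1}$ are bounded
from $\cY$ to $\cX$, and from $\cY'$ to $\cX_0$.

{\rm(b)} There are $\phi_1,\dots,\phi_I\in H^k(K)$, supported in
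$\{-1\le s\le-1/2\}$, and a bounded linear map $\cY\ni h\mapsto c\in\R^I$ such
that the retarded solution $\varphi$ of
\[
\tB\varphi-2B(V,\pa_q\varphi)=h+\sum_{i=1}^Ic_i\phi_i
\]
satisfies $\|\pa_p\varphi\|_{\cX}+\|\pa_q\varphi\|_{\cX}\le C\|h\|_{\cY}$.
\end{lem}

\begin{proof}
Let $u$ be the retarded solution with the source $h$, with or without the term
$2B(V,\pa_qu)$. This term vanishes for $s\le-2$. The energy inequality and an
integration in $s$ give
\[
|u|_{j,k+1}\le C\sum_{i\le j}(1+j-i)|h|_{i,k}\qquad(j<0),
\]
and the Cauchy data of $u$ on $\Sigma$ obey the same bound with $j=-1$. The sum
is $O(e^j)$ if $h\in\cY$, and $O(1)$ if $h\in\cY'$.

On $K_0$ we split $u=u^\sharp+u^\flat$ by Lemma~\ref{lem_dich}. Since
$(\pa_qu^\flat)\circ\Phi^j=\lambda^{-3j}\pa_q(u^\flat\circ\Phi^j)$, and similarly
for $\pa_p$, we have
\[
|u^\flat|_{j,k}+|\pa_pu^\flat|_{j,k}+|\pa_qu^\flat|_{j,k}
\le C\lambda^{(\gamma-1)j}\qquad(j\ge0)
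\]
for $h$ in the unit ball. This proves (a), because $u^\sharp$ is then a
polynomial. For (b), write $u^\sharp=\sum c_ie_i$ in a basis of $\cU$. Take a
smooth $\chi_1(s)$ which is $0$ for $s\le-3/4$ and $1$ for $s\ge-1/2$. Then
$\varphi=u-\chi_1u^\sharp$ and $\phi_i=-(\tB-M\pa_q)(\chi_1e_i)$ have the required
properties.
\end{proof}

The last lemma says that a source term can be imitated by products of amplified
free waves. Let $\mathcal F$ be the set of smooth scalar solutions of $\tB A=0$
which are polynomials in $(p,y)$ and vanish for $q\le-3$. Each element of
$\mathcal F$ belongs to some $\cX_n$, and so do its derivatives.

\begin{lem}\label{lem_approx}
Let $\phi\in H^k(K)$ be a scalar function with compact support in
$K\cap\{s\ge-2\}$. Then $\phi$ is a limit in $\cY$ of finite sums
\begin{equation}\label{sums}
e^{2p}\sum_l(\pa_qA_l)(\pa_qA_l'),\qquad A_l,A_l'\in\mathcal F .
\end{equation}
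\end{lem}

\begin{proof}
For a smooth function $b$ on $\R$ and $\theta\in\R$, the function
$b(q+\theta y+\theta^2p)$ is annihilated by $\tB$. So are its Taylor coefficients
at $\theta=0$,
\[
A^{(n)}[b]=\sum_{2i+i'=n}\frac{p^iy^{i'}}{i!\,i'!}\,b^{(n-i)}(q).
\]
Let $b_m(q)$ be smooth, zero for $q\le-3$, and equal to $q^m$ for $q\ge-5/2$. The
matrix $(\pa_q^aq^m)_{1\le a,m\le n+1}$ is triangular with a non-zero constant
diagonal. Hence, for $q\ge-5/2$, every monomial $p^iy^{i'}$ is a linear
combination of the functions $\pa_qA^{(n)}[b_m]$ whose coefficients are
polynomials in $q$. Let $\chi_2(q)$ be smooth, $0$ for $q\le-5/2$, and $1$ for
$q\ge-9/4$. Taking for $A_l'$ suitable functions of $q$ alone, we see that
$e^{2p}\chi_2(q)P(\xi)$ has the form \eqref{sums} for every polynomial $P$.

Since $q\ge s$ on $K$, we may assume by density that
$\phi\in C_0^\infty(\{q>-9/4\})$. We can approximate $e^{-2p}\phi$ by polynomials
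$P$ in the norm $\sum_{|\alpha|\le k}\sup_{\R^3}e^{-|\xi|/4}|\pa^\alpha\cdot|$.
Indeed, a continuous functional for this norm acts as a distribution whose
Fourier transform is analytic near $\R^3$, and this transform vanishes if the
functional annihilates all polynomials. On $K\cap\{q\ge-3\}$ we have
$|\xi|\le2|p|+6$. There, the derivatives of $e^{2p}\chi_2P-\phi$ up to order $k$
are therefore bounded by an arbitrarily small multiple of $e^{3p/2}$. This
implies the convergence in $\cY$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm_main}}\label{sec_proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $w=(a_l,b_l)_{1\le l\le J}\in(\R\times\R^{N_0})^J$ and $Y\in\R^{N_0}$ we put
\[
Q(w)=\sum_{l=1}^Ja_lb_l,\qquad Q^*(Y,w)=(0,a_lY)_{1\le l\le J},
\]
so that $w\cdot Q^*(Y,w)=Y\cdot Q(w)$. Our system is
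\begin{equation}\label{sys}
\left\{\begin{array}{l}
\Box\psi=B(\pa_t\psi)+Q(\pa_tw),\\
\Box w=(\pa_tz)\pa_tw-\kappa Q^*(\pa_t\psi,\pa_tw),\\
\Box z=-\kappa|\pa_tw|^2,
\end{array}\right.
\end{equation}
where $\psi$ is $\R^{N_0}$-valued, $z$ is scalar, and $0<\kappa\le1$. In terms of
$u=(\psi,\kappa^{-1/2}w,\kappa^{-1}z)$ it reads $\Box u=F(\pa_tu)$, and $F$
satisfies ({\bf E}).

\begin{prop}\label{prop_main}
One can choose $J$ and $\kappa$ so that the following holds. For any $R>0$,
$m\ge0$ and $\nu>0$ there are data in $C_0^\infty(\{|x|<R\})$, of $C^m$-norm at
most $\nu$, such that all $C_0^\infty$-data which coincide with them on
$\{x_1\ge0\}$ give a solution of \eqref{sys} with finite lifespan.
\end{prop}

The proof takes up Steps 1 to 5. It is essential that $J$ and $\kappa$, which are
chosen in Step~3, do not depend on the free wave $Z$ of Step~1.

\step{Step 1}
{\em The amplifying wave and the boosted frame.}
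Take $g_*\in C_0^\infty(\{|x|<R,\ x_1>0\})$ with $g_*\le0$, $g_*\not\equiv0$ and
$\|g_*\|_{C^m}\le\nu/2$. Let $Z$ solve $\Box Z=0$ on $\R^{1+2}$ with the data
$(0,g_*)$. All derivatives of $\pa_tZ$ are bounded. By Poisson's formula, we have
for large $t$
\begin{equation}\label{ray}
(\pa_tZ)(t,t,0)=\frac{\cR(1/t)}{\sqrt t},\qquad
\cR(\tau)=-\frac1{2\pi}\int\frac{g_*(x)\,dx}{(2x_1-\tau|x|^2)^{3/2}} .
\end{equation}
The function $\cR$ is smooth near $0$, and $\cR(0)>0$. For a large parameter $T$
we set
\[
L=\frac{2\sqrt T}{\cR(0)},\qquad \Lambda=\frac TL=\frac{\cR(0)\sqrt T}2,\qquad
\delta=\exp(-T^{1/4}),\qquad \mu=\frac\delta L,
\]
and change the variables by
\[
\frac{t+x_1}2=T+Lp,\qquad \frac{t-x_1}2=\delta q,\qquad x_2=\sqrt{L\delta}\,y .
\]
Then $K$ is the backward light cone with the vertex $(t,x)=(T,T,0)$. Moreover
$\Box=(L\delta)^{-1}\tB$ and $\pa_t=(2\delta)^{-1}\pa_\mu$, where
$\pa_\mu=\pa_q+\mu\pa_p$. We divide the unknowns by $4\mu$ and keep their names.
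This turns \eqref{sys} into the same system with $\tB$ and $\pa_\mu$ in place of
$\Box$ and $\pa_t$.

Let $\chi_0$ be smooth, $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. We put
\begin{gather*}
\sigma=\pa_\mu\frac Z{4\mu}=\frac L2\pa_tZ,\qquad
\Gamma(p)=\int_0^p\sigma(p',0,0)\,dp',\\
\chi_T(p)=\chi_0(T+Lp),\qquad \beta(p)=\chi_Te^{2\Gamma},\qquad
\Omega=K\cap\{T+Lp\ge-1,\ q\ge-3\}.
\end{gather*}
Note that $\chi_T=1$ on $K\cap\{t\ge0\}$. We call a $T$-dependent function
{\em negligible} if each of its derivatives is uniformly $O(T^{-n})$ for every
$n$. We need two facts.
\begin{itemize}
\item[(A)] As $T\to\infty$, $\beta\to e^{2p}$ locally uniformly with all
derivatives. On $\Omega$, each derivative of $e^{\Gamma}$ and of $\beta$ is bounded
by a polynomial in $|p|$ times $e^{3p/4}$ and $e^{3p/2}$, respectively, uniformly
in $T$.
\item[(B)] The functions $\mu$, $\mu\sigma$, $\mu\Gamma'$, $\mu\sigma\Gamma'$ and
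$\chi_T(\sigma-\Gamma')$ are negligible on $K\cap\{q\ge-3\}$.
\end{itemize}
To see (A), observe that \eqref{ray} gives
\[
\Gamma'(p)=\Bigl(1+\frac p\Lambda\Bigr)^{-1/2}\frac{\cR(1/(T+Lp))}{\cR(0)}
\]
for $T+Lp\ge t_0$, with a fixed $t_0$. So $\Gamma'\to1$ locally, and the
derivatives of $\Gamma'$ are bounded for $-\Lambda/2\le p\le0$. For
$p\le-\Lambda/2$, the derivatives of $\Gamma'$ and $\chi_T$ are bounded by powers
of $L$, and $L\le C|p|$. If $t_0$ is large, then $\Gamma'\ge3/4$ for
$t_0\le T+Lp\le T$, while the range $-1\le T+Lp\le t_0$ contributes $O(1)$ to
$\Gamma$. Hence $\Gamma(p)\le3p/4+C$ on $\Omega$, and (A) follows. As for (B),
$\delta$ is smaller than any power of $1/T$, and each derivative costs at most a
factor $CL$. On $\Omega$ we also have $|\delta q|+|x_2|\le C\sqrt{T\delta}$, which
takes care of $\sigma-\Gamma'$.

\step{Step 2}
{\em Reduction to a fixed point problem.}
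We look for a solution of the form
\[
\psi=\chi\Psi+\varphi,\qquad w=e^{\Gamma}\hat w,\quad \hat w=W_c+v,\qquad
z=\frac Z{4\mu}+\zeta .
\]
Here $W_c$, to be chosen in Step~3, is an affine function of $c\in\R^I$ with
components in $\mathcal F$. Put
\[
G=e^{-\Gamma}\pa_\mu w=\pa_\mu\hat w+\mu\Gamma'\hat w .
\]
Since $\tB w=e^\Gamma(\tB v+\Gamma'\pa_q\hat w)$, we obtain a solution of the
rescaled system on $K\cap\{t\ge0\}$ if we can solve
\begin{equation}\label{sys2}
\left\{\begin{array}{l}
\tB\psi=B(\pa_\mu\psi)+\beta Q(G),\\
\tB v=\chi_T(\sigma G-\Gamma'\pa_q\hat w)+(\pa_\mu\zeta)G-\kappa Q^*(\pa_\mu\psi,G),\\
\tB\zeta=-\kappa\beta|G|^2
\end{array}\right.
\end{equation}
on $K$. Given $(h_1,h_2)\in\cY\times\cY'$, let $(\varphi,c)$ be associated with
$h_1$ by Lemma~\ref{lem_inv}\,(b). Let $v=\tB^{-1}h_2$ and
$\zeta=-\kappa\tB^{-1}(\beta|G|^2)$. We define $\cM_T(h_1,h_2)=(h_1',h_2')$, where
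$h_2'$ is the right-hand side of the second equation of \eqref{sys2} and
\[
h_1'=\bigl\{B(\pa_\mu\psi)-B(V)-2B(V,\pa_q\varphi)\bigr\}
+\Bigl\{\beta Q(G)-\phi_0-\sum_{i=1}^Ic_i\phi_i\Bigr\}.
\]
By \eqref{V}, a fixed point of $\cM_T$ gives a solution of \eqref{sys2}.

\step{Step 3}
{\em Choice of $J$, $W_c$ and $\kappa$.}
Let $\cM_\infty$ be the map obtained by putting $\mu=0$, $\beta=e^{2p}$ and
$G=\pa_q\hat w$, and by dropping the term with $\chi_T$. It does not involve $Z$,
and it is given by
\begin{align*}
h_1'&=B(\pa_q\varphi)+\Bigl\{e^{2p}Q(\pa_qW_c)-\phi_0-\sum_ic_i\phi_i\Bigr\}
+e^{2p}\bigl\{Q(G)-Q(\pa_qW_c)\bigr\},\\
h_2'&=(\pa_q\zeta)G-\kappa Q^*(V+\pa_q\varphi,G).
\end{align*}
By Lemma~\ref{lem_inv} and \eqref{prod}, there is $C_0\ge1$, depending only on
$B$ and $\Psi$ and on the choices of Section~\ref{sec_key}, such that
\[
\sum_i|c_i|\le C_0\|h_1\|_{\cY},\qquad
\|B(\pa_q\varphi,\pa_q\tilde\varphi)\|_{\cY}\le C_0\|h_1\|_{\cY}\|\tilde h_1\|_{\cY},
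\]
where $\tilde\varphi$ corresponds to $\tilde h_1$. Put $r_0=1/(8C_0)$. We apply
Lemma~\ref{lem_approx} to the components of $\phi_0,\dots,\phi_I$ and join the
resulting lists. This gives $J$, functions $A_l\in\mathcal F$ and
$A_{il}'\in\mathcal F^{N_0}$ such that
\[
\Bigl\|e^{2p}\sum_{l=1}^J(\pa_qA_l)(\pa_qA_{il}')-\phi_i\Bigr\|_{\cY}\le\frac{r_0}8
\qquad(0\le i\le I).
\]
We set $W_c=\bigl(A_l,\ A_{0l}'+\sum_{i\ge1}c_iA_{il}'\bigr)_{1\le l\le J}$.

Let $\mathcal B$ be the closed ball of radius $r_0$ in $\cY\times\cY'$ for the norm
\[
\max\{\|h_1\|_{\cY},\ \kappa^{-1/2}\|h_2\|_{\cY'}\}.
\]
On $\mathcal B$, the first term of $h_1'$ has norm at most $r_0/8$ and Lipschitz
constant at most $1/4$. For the second term the corresponding bounds are $r_0/4$
and $1/64$. Next, $\pa_q v=O(\sqrt\kappa)$ in $\cX_0$, $G=O(1)$ in some $\cX_n$,
and $\pa_q\zeta=O(\kappa)$ in $\cX$, and the Lipschitz constants of these
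quantities are of the same orders. By \eqref{prod}, the third term of $h_1'$ and
$\kappa^{-1/2}h_2'$ are therefore $O(\sqrt\kappa)$, as are their Lipschitz
constants. We fix $\kappa$ so small that $\cM_\infty$ maps $\mathcal B$ into
$\frac12\mathcal B$ with Lipschitz constant at most $1/2$. The system \eqref{sys}
is now determined.

\step{Step 4}
{\em The singular solution.}
We claim that $\cM_T-\cM_\infty$ and its Lipschitz constant tend to $0$ on
$\mathcal B$ as $T\to\infty$. Both maps are polynomials, so it suffices to compare
their building blocks in the operator norm. By (A), the bilinear map
\[
\cX_n\times\cX_n\ni(h,h')\mapsto(\beta-e^{2p})hh'\in\cY
\]
tends to $0$. By (B) and Lemma~\ref{lem_inv}, $\mu\pa_p\psi$ and $\mu\pa_p\zeta$
tend to $0$ in $\cX$, and $G-\pa_q\hat w$ tends to $0$ in $\cX_n$. Finally,
\[
\chi_T(\sigma G-\Gamma'\pa_q\hat w)
=\chi_T\{(\sigma-\Gamma')\pa_q\hat w+\mu\sigma\pa_p\hat w+\mu\sigma\Gamma'\hat w\}
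\]
has negligible coefficients and vanishes on $D_j$ for $j<-C\sqrt T$. So it tends
to $0$ in $\cY'$. In view of \eqref{prod}, the claim follows.

Thus $\cM_T$ is a contraction on $\mathcal B$ for large $T$. It preserves the
property of being supported in $\Omega$, so its fixed point has this property. We
obtain a solution $(\psi,v,\zeta)\in H^{k+1}_{\rm loc}(K)$ of \eqref{sys2} which
is supported in $\Omega$, and hence vanishes for $s\le-\Lambda-4$. Since
\eqref{sys2} is a semilinear system with smooth coefficients, this solution is
smooth on $K$. As $\pa_\mu\psi-V\in\cX$, Lemma~\ref{lem_ss} shows that
\begin{equation}\label{rate}
C^{-1}\rho^{-1}\le|\pa_\mu\psi|\le C\rho^{-1}\quad\text{in $K$ near the vertex.}
\end{equation}

\step{Step 5}
{\em The size of the initial data.}
On $\Omega\cap\{s\le1-\Lambda\}$ we have $|p+\Lambda|\le4$. There $e^{-\Lambda}$
and $e^\Lambda\beta$ are negligible by (A), and the derivatives of $W_c$ are
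bounded by powers of $T$. Put $\widetilde U=(e^\Lambda\psi,v,e^\Lambda\zeta)$.
Using also (B), we see from \eqref{sys2} that, on this set, $\tB\widetilde U$ is a
polynomial of degree two in $(\widetilde U,\pa\widetilde U)$ all of whose
coefficients are negligible. The function $\widetilde U$ starts from zero at
$s=-\Lambda-4$, and the time interval has length $5$. Hence the energy inequality
and a continuity argument give
\[
\|\widetilde U\|_{C^{m+1}(K\cap\{s\le1-\Lambda\})}\le1
\]
for large $T$.

The base $K\cap\{t=0\}$ of the cone is the disc
$\mathbb D=\{|x-(T,0)|\le T\}\subset\{x_1\ge0\}$. Its intersection with $\Omega$
lies in $\{s\le1-\Lambda\}$ and in $\{|x|^2\le12T\delta\}$. In the original
variables our solution is
\[
(0,0,Z)+4\mu\,(\psi,e^\Gamma\hat w,\zeta).
\]
Each derivative in $(t,x)$ costs at most a factor $C\delta^{-1}$. By (A), the
Cauchy data of the second term on $\mathbb D$ therefore have $C^m$-norm at most
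\[
CT^{n}\delta^{-m-1}e^{-3\Lambda/4}
=CT^n\exp\Bigl((m+1)T^{1/4}-\tfrac38\cR(0)T^{1/2}\Bigr)
\]
for some $n$. This tends to $0$ as $T\to\infty$.

We extend these data smoothly to $\R^2$ by Seeley's reflection~\cite{See} in the
radial variable of $\mathbb D$, which is bounded in $C^m$ uniformly for $T\ge1$.
We then multiply them by a fixed function in $C_0^\infty(\{|x|<R\})$ which equals
$1$ near the origin. For large $T$ this does not change them on $\mathbb D$.
Adding the data of $(0,0,Z)$, we get data of $C^m$-norm at most $\nu$. A smooth
solution whose data agree with these on $\{x_1\ge0\}$ coincides with our solution
in $K\cap\{t\ge0\}$, as long as it exists. By \eqref{rate}, its lifespan is at
most $T$. Proposition~\ref{prop_main} is proved.

\step{Final step}
Assertion (i) is immediate from Proposition~\ref{prop_main}. The system is
invariant under translations and rotations. For (iii), we add to the given data
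those of the proposition, translated so that the half plane does not meet the
support of the given data.

For (ii), let $\omega_n=(\cos2^{-n},\sin2^{-n})$ and $R_n=1-\cos2^{-n-1}$. The
proposition gives data $(f_n,g_n)$, supported in $\{|x-\omega_n|<R_n\}$ and of
$C^n$-norm at most $2^{-n}\eps_n$, which force blow-up through their values on
$\{x\cdot\omega_n\ge1\}$. This half plane does not meet the support of
$(f_{n'},g_{n'})$ for $n'\ne n$. Hence
\[
(f,g)=\sum_{n\ge1}\eps_n^{-1}(f_n,g_n)\in C_0^\infty\times C_0^\infty
\]
has the desired property.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks on the blow-up}\label{sec_rem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first two comments below concern the solution constructed in the cone $K$. We
do not exclude that the solution in the whole plane breaks down earlier,
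somewhere outside $K$.

\begin{itemize}
\item[(1)] On the ray $x=(t,0)$ we have $\rho=(T-t)/L$. By \eqref{rate},
$|\pa_tu|$ is comparable to $(T-t)^{-1}$ there, although the reduced system keeps
the amplitude constant along each ray.

\item[(2)] No energy concentrates at the singular point. The decomposition of
Lemma~\ref{lem_dich} gives $|\pa u|\le C\rho^{-1}\le C|t-x_1|^{-1/3}$ near the
vertex. So the energy in the section of $K$ at time $t$ is $O((T-t)^{4/3})$. This
is how blow-up can coexist with the smallness of a scale invariant conserved
quantity.

\item[(3)] The decay rate $t^{-1/2}$ enters through the gain
$\exp(\frac12\int\pa_tZ\,dt)$, which beats every power of $T$ however small $Z$
is. In three dimensions the corresponding gain is only $T^{C\eps}$, in agreement
with \cite{KMatoS}.
\end{itemize}

\begin{rmk}
The number $N$ given by the proof is very large, and we have not estimated it. We
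do not know whether blow-up occurs for an open set of small data. Nor do we know
whether it occurs for the two-component example of \cite{KMatoS},
\[
\Box u_1=-(\pa_tu_1)(\pa_tu_2),\qquad \Box u_2=(\pa_tu_1)^2,
\]
in two space dimensions.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{lem_ss}}\label{sec_alg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first find $\Psi$ with $\pa_q\Psi\cdot\tB\Psi=0$ in a finitely generated
algebra of functions. We then show that a high tensor power closes the equation
at the quadratic level. Throughout this section, functions are defined on
$\R^3\setminus\{0\}$.

\step{Step 1}
{\em The conserved current.}
Put $\eta_0=\log\rho$ and $(\eta_1,\eta_2,\eta_3)=(p/\rho,\,y/\rho^2,\,q/\rho^3)$.
The range of $(\eta_1,\eta_2,\eta_3)$ is the compact real algebraic surface
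\[
S=\{\eta_1^{12}+\eta_2^6+\eta_3^4=1\}.
\]
Let $\cP$ be the algebra generated by $1,\eta_1,\eta_2,\eta_3$. We regard its
elements also as functions on $S$. Put $\cD_p=\rho\pa_p$, $\cD_y=\rho^2\pa_y$ and
$\cD_q=\rho^3\pa_q$. Since
\[
\cD_p\eta_0=\eta_1^{11},\qquad \cD_y\eta_0=\tfrac12\eta_2^5,\qquad
\cD_q\eta_0=\tfrac13\eta_3^3,
\]
these three operators preserve $\cP$. With $\nabla=(\cD_q,\cD_y)$ we have
\begin{equation}\label{span}
\nabla\eta_3+3\eta_3\nabla\eta_0=(1,0),\qquad
\nabla\eta_2+2\eta_2\nabla\eta_0=(0,1).
\end{equation}
For a scalar or vector function $X$, let $\cG[X]=\sum_i\nabla X_i\otimes\nabla X_i$.
If $|X|=1$ and $\Psi=\rho^2X$, then
\begin{equation}\label{gram}
\begin{pmatrix}\rho^2|\pa_q\Psi|^2&\rho\,\pa_q\Psi\cdot\pa_y\Psi\\
\rho\,\pa_q\Psi\cdot\pa_y\Psi&|\pa_y\Psi|^2\end{pmatrix}=\cG[X]+4\cG[\eta_0].
\end{equation}
Consider the matrix
\[
H=\begin{pmatrix}3+2\eta_1^{12}&-2\eta_1^{11}\eta_2\\
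-2\eta_1^{11}\eta_2&8+6\eta_1^{11}\eta_3\end{pmatrix}.
\]
It is positive definite on $S$, because $H_{11}\ge3$, $H_{22}\ge2$ and
$|H_{12}|\le2$. A direct calculation gives
\begin{gather*}
\rho^{-2}H_{11}=2\pa_y(y\rho^{-2})+3\pa_q(q\rho^{-2}),\\
\rho^{-1}H_{12}=\pa_p(y\rho^{-2}),\qquad H_{22}=8-3\pa_p(q\rho^{-2}),
\end{gather*}
whence $\pa_p(\rho^{-2}H_{11})+\pa_qH_{22}-2\pa_y(\rho^{-1}H_{12})=0$. On the other
hand,
\[
2\pa_q\Psi\cdot\tB\Psi
=\pa_p|\pa_q\Psi|^2+\pa_q|\pa_y\Psi|^2-2\pa_y(\pa_q\Psi\cdot\pa_y\Psi).
\]
Therefore, if the matrix \eqref{gram} is a positive constant multiple of $H$, then
\begin{equation}\label{cons}
\pa_q\Psi\cdot\tB\Psi=0,\qquad \inf\rho|\pa_q\Psi|>0 .
\end{equation}

\step{Step 2}
{\em An algebraic isometric embedding.}
We use Schm\"udgen's theorem~\cite{Sch}, in the following form: a polynomial which
is strictly positive on a compact real algebraic set coincides there with a sum of
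squares of polynomials. In particular,
$4-\eta_1^2-\eta_2^2-\eta_3^2=\eta_4^2+\dots+\eta_r^2$ for some
$\eta_4,\dots,\eta_r\in\cP$. Let $\cP_d$ be the space of polynomials of degree at
most $d$ in $\eta_1,\dots,\eta_r$. Let ${\bf m}=(m_\alpha)$ be a basis of $\cP_d$,
written as a vector.

If $a\in\cP$ is positive on $S$ and $d$ is large, then
\begin{equation}\label{sos}
a={\bf m}\cdot g\,{\bf m}\quad\text{with a positive definite symmetric matrix }g .
\end{equation}
Indeed, $a-\nu$ is a sum of squares for small $\nu>0$. Also
$1=5^{-d}(1+\eta_1^2+\dots+\eta_r^2)^d$ is a sum of squares of functions which
span $\cP_d$.

Call a linear combination of $\eta_0,\dots,\eta_r$ with integer coefficients a
{\em phase}. We claim that there are phases $\theta_1,\dots,\theta_{l_*}$,
including all $\eta_i$ and $\eta_i+\eta_{i'}$ ($0\le i,i'\le r$), such that
\begin{equation}\label{decomp}
H=\sum_{l=1}^{l_*}a_l\,\cG[\theta_l],\qquad a_l\in\cP,\quad a_l>0\ \text{on }S .
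\end{equation}
By \eqref{span}, at each point of $S$ the directions of the vectors $\nabla\theta$
are dense as $\theta$ ranges over the phases. So $H$ is a positive combination of
three linearly independent matrices $\cG[\theta]$ at this point, and hence in a
neighborhood. By compactness, finitely many phases suffice, and we add the
required ones to the list. The local representations persist for
$H-\nu\sum_l\cG[\theta_l]$ if $\nu>0$ is small. A partition of unity then gives
\eqref{decomp} with continuous $a_l\ge\nu$. We approximate the $a_l$ uniformly by
polynomials. By \eqref{span} and polarization, each constant symmetric matrix is a
combination of the $\cG[\theta_l]$ with coefficients in $\cP$. Hence the error can
be absorbed by uniformly small polynomial changes of the $a_l$. This proves the
claim.

Put $\theta_0=0$ and $a_0=C_*-\sum_{l\ge1}a_l$, with a constant $C_*$ so large that
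$a_0>0$. Fix $d\ge1$ such that \eqref{sos} holds for each $a_l/C_*$, with a matrix
$g_l^0$. For a positive integer $n$ and positive definite matrices
$g=(g_l)_{0\le l\le l_*}$, consider the following variant of Nash's
spirals~\cite{Nash}:
\[
X_g=\bigl(\cos(n\theta_l)\,g_l^{1/2}{\bf m},\ \sin(n\theta_l)\,g_l^{1/2}{\bf m}
\bigr)_{0\le l\le l_*}.
\]
Then $(|X_g|^2,\ n^{-2}\cG[X_g])=\mathcal I(g)+n^{-2}\mathcal I'(g)$, where
\begin{align*}
\mathcal I(g)&=\Bigl(\sum_l{\bf m}\cdot g_l{\bf m},\
\sum_l({\bf m}\cdot g_l{\bf m})\,\cG[\theta_l]\Bigr),\\
\mathcal I'(g)&=\Bigl(0,\ \sum_{l,\alpha,\alpha'}(g_l)_{\alpha\alpha'}
\nabla m_\alpha\otimes\nabla m_{\alpha'}\Bigr).
\end{align*}
These maps are linear in the symmetric matrices $g_l$ and independent of $n$. Let
$\mathcal S=\sum_l\cP_{2d}\,\cG[\theta_l]$. The map $\mathcal I$ is onto the
finite-dimensional space $\cP_{2d}\times\mathcal S$, thanks to the term $l=0$. By
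the chain rule and polarization, $\mathcal I'$ takes its values in the same space.
Moreover $\mathcal I(g^0)=(1,H/C_*)$ and $\cG[\eta_0]\in\mathcal S$. So, for large
$n$, the linear equation
\[
(\mathcal I+n^{-2}\mathcal I')(g)=(1,\ H/C_*-4\iota n^{-2}\cG[\eta_0])
\]
has a solution close to $g^0$, hence positive definite, for $\iota=0$ and for
$\iota=1$. Fixing such an $n$, we obtain vector functions $X$ and $X'$ with
\begin{equation}\label{XX}
|X|=|X'|=1,\qquad \cG[X]=\cG[X']+4\cG[\eta_0]=\frac{n^2}{C_*}H .
\end{equation}

The components of $X$ span the space
$\cA_1=\sum_l(\cP_d\cos n\theta_l+\cP_d\sin n\theta_l)$, and so do those of $X'$.
Let $\cA_m$ be the span of the products of $m$ elements of $\cA_1$. Since
$1\in\cA_1$, these spaces increase with $m$. Their union $\cA$ is an algebra which
contains $\cP$ and is preserved by $\cD_p$, $\cD_q$ and $\cD_y$. Its elements are
invariant under $\Phi$, because $\eta_0\circ\Phi=\eta_0-2\pi$.

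\step{Step 3}
{\em Reformulation of the equation.}
For an integer $m\ge4$ put $\Psi=\rho^2X'\otimes X^{\otimes m}$. Then
$\Psi\circ\Phi=\lambda^2\Psi$. The map $\cG$ is additive on tensor products of unit
vectors, so \eqref{XX} shows that the matrix \eqref{gram} for this $\Psi$ equals
$(m+1)n^2H/C_*$. Thus \eqref{cons} holds.

The components of $\Psi$ span $\rho^2\cA_{m+1}$. Hence
$\mathcal K(\xi_1,\xi_2)=\Psi(\xi_1)\cdot\Psi(\xi_2)$ is a positive definite
symmetric tensor over this space. There is therefore a basis
$\psi^1,\dots,\psi^{N_0}$ of $\rho^2\cA_{m+1}$ with
\[
\mathcal K(\xi_1,\xi_2)=\sum_i\psi^i(\xi_1)\psi^i(\xi_2).
\]
The quantities in \eqref{cons} depend only on $\mathcal K$, so they are the same
for $(\psi^i)$ as for $\Psi$.

We write $\xi_i=(p_i,q_i,y_i)$ and $\rho_i=\rho(\xi_i)$, and we regard tensors as
functions of several points. For $\Xi\in\cA^{\otimes3}$ define
\[
\cE\Xi=\pa_{q_2}\pa_{q_3}\Bigl[\rho_1^2\rho_2^2\rho_3^2
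\bigl\{\Xi(\xi_1,\xi_2,\xi_3)-\Xi(\xi_2,\xi_1,\xi_3)\bigr\}\Bigr]\Big|_{\xi_3=\xi_2}.
\]
This belongs to the space $\mathcal T=\rho_1^2\rho_2^{-2}(\cA\otimes\cA)$. It
suffices to prove that, for some $m$,
\begin{equation}\label{goal}
\tB_{\xi_2}\mathcal K\in\cE\bigl(\cA_{m+1}^{\otimes3}\bigr).
\end{equation}
Indeed, the expression in the square brackets is then of the form
\[
\sum_{i,j,l}c_{ijl}\psi^i(\xi_1)\psi^j(\xi_2)\psi^l(\xi_3),\qquad c_{ijl}=-c_{jil}.
\]
By the linear independence of the $\psi^i$, we obtain
$\tB\psi^i=\sum_{j,l}c_{ijl}(\pa_q\psi^j)(\pa_q\psi^l)$. So Lemma~\ref{lem_ss} holds
for $(\psi^i)$, with $B^i(Y,Y)=\sum_{j,l}c_{ijl}Y_jY_l$.

\step{Step 4}
{\em Solvability without a bound on the degree.}
For $\tau\in\mathcal T$, let $\tau'$ and $\tau''$ be the restrictions of
$\pa_{q_1}\tau$ and $\pa_{q_1}\pa_{q_2}\tau$ to the diagonal $\xi_1=\xi_2$. We
claim that
\begin{equation}\label{onto}
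\tau\in\mathcal T,\ \ \tau'=0\quad\Longrightarrow\quad\tau\in\cE(\cA^{\otimes3}).
\end{equation}
Put
\[
\ell_{ij}=\eta_3(\xi_i)-\eta_3(\xi_j)
+\frac3n\,\eta_3(\xi_j)\sin\bigl(n\eta_0(\xi_i)-n\eta_0(\xi_j)\bigr).
\]
Then $\ell_{12}\in\cA_1\otimes\cA_1$. On the diagonal we have $\ell_{12}=0$ and, by
\eqref{span}, $\pa_{q_1}\ell_{12}=-\pa_{q_2}\ell_{12}=\rho^{-3}$. Consequently, for
$\Xi\in\cA^{\otimes3}$,
\begin{equation}\label{basic}
\begin{split}
\cE(\ell_{23}^2\Xi)={}&-2\rho_1^2\rho_2^{-2}\,\Xi(\xi_1,\xi_2,\xi_2)\\
&-\pa_{q_2}\pa_{q_3}\bigl[\rho_1^2\rho_2^2\rho_3^2\,\ell_{13}^2\,
\Xi(\xi_2,\xi_1,\xi_3)\bigr]\big|_{\xi_3=\xi_2}.
\end{split}
\end{equation}
Write $\tau=\rho_1^2\rho_2^{-2}\hat\tau$ and take $\Xi=\hat\tau(\xi_1,\xi_3)$. The
function in the square brackets is then
$\rho_1^2\ell_{13}^2\rho_3^4\,\tau(\xi_2,\xi_3)$, so that
\[
\cE(\ell_{23}^2\Xi)=-2\tau-\rho_1^2\bigl\{\pa_{q_2}(\ell_{12}^2\rho_2^4)\,\tau'(\xi_2)
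+\ell_{12}^2\rho_2^4\,\tau''(\xi_2)\bigr\}.
\]
This proves \eqref{onto} when $\tau''=0$ as well. Next, for $a\in\cA$, put
$\tau_a=\cE\bigl(a(\xi_3)\ell_{13}^3\ell_{23}\bigr)$. The transposed term contains
$\ell_{23}^3$ and contributes nothing. Hence
\[
\tau_a=3\rho_1^2\rho_2\,a(\xi_2)\,\ell_{12}^2\,\pa_{q_2}\ell_{12}
+\ell_{12}^3\times(\text{a smooth function}).
\]
It follows that $\tau_a'=0$ and $\tau_a''=6\rho^{-6}a$. Since
$\tau''\in\rho^{-6}\cA$ for all $\tau\in\mathcal T$, the general case of
\eqref{onto} reduces to the case $\tau''=0$ by subtracting a suitable $\tau_a$.

\step{Final step}
Let $\vartheta_{ij}=X(\xi_i)\cdot X(\xi_j)$. Then
$1-\vartheta_{ij}=\frac12|X(\xi_i)-X(\xi_j)|^2$ vanishes to second order for
$\xi_i=\xi_j$. We have
$\mathcal K=\rho_1^2\rho_2^2\,(X'(\xi_1)\cdot X'(\xi_2))\,\vartheta_{12}^m$, and so
\[
\tau:=\tB_{\xi_2}\mathcal K=\rho_1^2\rho_2^{-2}\,\vartheta_{12}^{m-2}\,b_m,\qquad
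b_m\in\cA_3\otimes\cA_{m_0}.
\]
Here $m_0$ is independent of $m$, because $b_m$ is a quadratic polynomial in $m$
with fixed coefficients. By \eqref{cons}, $\tau'=\pa_q\Psi\cdot\tB\Psi=0$. We write
\[
\vartheta^{m-2}=\{1+(m-2)(\vartheta-1)\}+(\vartheta-1)^2\pi_m(\vartheta),
\]
where $\pi_m$ is a polynomial of degree $m-4$, and we split
$\tau=\tau_{\rm low}+\tau_{\rm high}$ accordingly.

For $\tau_{\rm high}$ we use \eqref{basic} with
\[
\Xi=\pi_m(\vartheta_{12})\,(\vartheta_{13}-1)^2\,b_m(\xi_1,\xi_3).
\]
The last term of \eqref{basic} is zero, because $\Xi(\xi_2,\xi_1,\xi_3)$ vanishes
to fourth order for $\xi_3=\xi_2$. Thus
\[
\tau_{\rm high}=\cE\bigl(-\tfrac12\ell_{23}^2\Xi\bigr),\qquad
\ell_{23}^2\Xi\in\cA_{m+1}\otimes\cA_{m-2}\otimes\cA_{m_0+4}.
\]

Since $\tau_{\rm high}'=0$, the other part $\tau_{\rm low}$ lies in the space
\[
\bigl\{\tilde\tau\in\rho_1^2\rho_2^{-2}(\cA_4\otimes\cA_{m_0+1})\ ;\ \tilde\tau'=0\bigr\}.
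\]
This space is finite-dimensional and independent of $m$. By \eqref{onto}, it is
contained in $\cE(\cA_{m_1}^{\otimes3})$ for some $m_1$ independent of $m$.
Therefore \eqref{goal} holds as soon as $m\ge\max\{4,\,m_0+3,\,m_1\}$.
\qed

\end{document}
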